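# Polynomials with roots in $\mathbb Q_p$ for all $p$: a short proof for solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sonn proved that a finite solvable group covered by the conjugates of $m$ proper subgroups, with trivial total intersection, is the Galois group of a product of $m$ irreducible nonlinear polynomials having a root in every $\mathbb Q_p$. His argument quotes the main technical result in the proof of Shafarevich's theorem. We give a short proof from class field theory, Poitou–Tate duality and the Chevalley–Warning theorem. It does not assume Shafarevich's theorem, uses no free operator groups, and treats the prime $2$ like any other. The corresponding result for Frobenius groups is also recovered.

## 1. Introduction

Consider a monic polynomial $f\in\mathbb Z[x]$ with $m$ irreducible factors, none of them linear, and with a root in $\mathbb Q_p$ for every $p$. By Chebotarev's theorem, each element of its Galois group $G$ fixes a root. So $G$ is covered by the conjugates of $m$ proper subgroups, and these conjugates intersect trivially [1], [2]. Sonn [12] proved that every solvable group with such a covering arises in this way, and likewise every Frobenius group, with $m=2$.

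The solvable case contains Shafarevich's theorem [10] that all finite solvable groups are Galois groups over $\mathbb Q$. It follows at once from a realization with cyclic decomposition groups, and all the difficulty lies in constructing one. Sonn, like later authors [6], takes this from the proof of Shafarevich's theorem by Schmidt and Wingberg [9], which occupies some thirty pages; see [8, Theorem 9.6.7]. Demeio [3] has recently reproved Shafarevich's theorem, with prescribed behaviour at finitely many places, by means of a difficult fibration theorem.

We will construct the required extensions from three lemmas. The strategy remains Shafarevich's: impose local conditions in the manner of Scholz and Reichardt, work with a larger group, and remove obstructions by "shrinking" it. From [9] we take the use of duality, the tensor obstruction (4) below, the choice of primes by the pigeonhole principle and reciprocity, and the appeal to Chevalley–Warning. The last is credited there to Sonn, and the shrinking of the tensor obstruction to Ishkhanov.

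Two changes make the proof short. First, we shrink a subgroup of a direct power of the target group, using evaluation maps. (This subgroup resembles the cube groups of Host and Kra [4].) The maps are polynomial simply because the augmentation ideal is nilpotent. This replaces the free operator groups, the two-index filtration, the commutator calculus and the homological shrinking of [9, §2].

Second, we correct the decomposition groups only modulo a bounded number of elements, which shrinking then removes. For this it suffices to find auxiliary primes whose mutual Hilbert symbols all agree. This replaces [9, Theorem 13], whose proof requires a separate construction at $2$.

## 2. Roots in $\mathbb Q_p$ for all $p$

We first recall from [12] how to pass from fields to polynomials.

**Proposition 2.1.** *Let $L/\mathbb Q$ be Galois with finite group $G$, and let $A_1,\dots,A_m$ be proper subgroups whose conjugates have trivial intersection. Suppose that every decomposition group lies in a conjugate of some $A_i$. Then $L$ is the splitting field of a product $f$ of $m$ distinct monic irreducible nonlinear polynomials in $\mathbb Z[x]$, and $f$ has a root in every $\mathbb Q_p$.*

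*Proof.* Choose an algebraic integer generating the fixed field of each $A_i$. After adding rational integers we may assume that no two are conjugate. The product of their minimal polynomials has no linear factor, and its splitting field is $L$. For each $p$, some decomposition group at $p$ lies in some $A_i$, so the fixed field of that $A_i$ embeds in $\mathbb Q_p$. ∎

**Theorem 2.2.** *Let $G$ be a finite solvable group covered by the conjugates of $m$ proper subgroups, these conjugates having trivial intersection. Then $G$ is the Galois group over $\mathbb Q$ of a product of $m$ irreducible nonlinear polynomials which has a root in $\mathbb Q_p$ for all $p$. In particular, every noncyclic finite solvable group is the Galois group of a polynomial with a root in every $\mathbb Q_p$ and none in $\mathbb Q$.*

The proof rests on an embedding result, for which we fix the following data:

- a prime $\ell$, and a power $N\ge4$ of $\ell$;
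- a finite Galois extension $K/\mathbb Q$ containing $\mu_N$, with group $\Delta$ of order $d$;
- a finite set $S$ of places of $\mathbb Q$ containing $\infty$, $\ell$ and the primes ramified in $K$.

Let $\Sigma$ consist of $S$ and all primes that split completely in $K$. Let $\Gamma$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $\Sigma$, and $\Gamma_K$ the subgroup fixing $K$. Fix a decomposition group $D_v\subseteq\Gamma$ for each $v\in S$. We write $\Phi$ for the Frattini subgroup.

A *$\Delta$-group* is a finite group $P$ of exponent dividing $N$ on which $\Delta$ acts. A *solution* for $P$ is a continuous homomorphism $\varphi:\Gamma\to P\rtimes\Delta$ lifting $\Gamma\to\Delta$. A solution that is surjective modulo $\Phi(P)$ is surjective. We call $\varphi$ *good* if it is surjective and all decomposition groups outside $S$ have cyclic image. We call it a *Scholz solution* if it is good and $\varphi(D_v)\subseteq\Delta$ for all $v\in S$.

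**Proposition 2.3.** *Every $\Delta$-group has a Scholz solution.*

*Proof of Theorem 2.2, assuming Proposition 2.3.* We first show:

$(\dagger)$ *Let $G=PH$, where $P$ is a normal $\ell$-subgroup and the subgroup $H$ is the Galois group of $L/\mathbb Q$. Then $G$ has a realization over $\mathbb Q$ in which each decomposition group is cyclic or conjugate to a decomposition group of $L/\mathbb Q$.*

Take $N$ divisible by $|P|$ and $K=L(\mu_N)$, and let $\Delta$ act on $P$ through $H$. Compose a Scholz solution with the natural surjection $P\rtimes\Delta\to G$. The decomposition groups outside $S$ have cyclic image. For $v\in S$, the image of $D_v$ is its image in $H$. This gives $(\dagger)$.

Now let $G\ne1$ be solvable. The following reduction is classical. Choose a minimal normal subgroup $B/\Phi(G)$ of $G/\Phi(G)$. It is an $\ell$-group for some $\ell$, so $B=P\Phi(G)$ with $P$ a Sylow $\ell$-subgroup of $B$. The Frattini argument gives $G=\Phi(G)N_G(P)$, so $P$ is normal. Since $P\not\subseteq\Phi(G)$, we have $G=PH$ for some maximal subgroup $H$.

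By $(\dagger)$ and induction on $|G|$, every finite solvable group has a realization with all decomposition groups cyclic. A cyclic subgroup lies in any member of the covering that contains its generator, so Proposition 2.1 applies. For the last assertion, cover $G$ by all its cyclic subgroups, including the trivial one. ∎

It remains to prove Proposition 2.3. The first lemma does the shrinking. It uses the Chevalley–Warning theorem: if polynomials in $n$ variables over $\mathbb F_\ell$ vanish at $0$, and their degrees have sum less than $n$, then they have another common zero.

**Lemma 2.4.** *Let $P$ be a $\Delta$-group and $r\ge0$. There is a $\Delta$-subgroup $Q$ of a finite direct power of $P$ with the following property. Given $u_1,\dots,u_r\in Q$ and any finite family of pairs $(g_i,h_i)\in Q\times Q$, there is a surjective $\Delta$-homomorphism $\theta:Q\to P$ with*
$$\theta(u_1)=\dots=\theta(u_r)=1,\qquad \sum_i\theta(g_i)\otimes(\theta(h_i)-1)=0\ \text{ in }\mathbb F_\ell[P]\otimes\mathbb F_\ell[P].$$

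*Proof.* As $P$ is an $\ell$-group, the augmentation ideal $I$ of $\mathbb F_\ell[P]$ satisfies $I^\nu=0$ for some $\nu$. Take $n>2\ell\nu(r|P|+|P|^2)$. The maps $\mathbb F_\ell^n\to P$ form a direct power of $P$. Let $Q$ be the subgroup generated by the maps
$$t\longmapsto\begin{cases}g&\text{if }t_j\ne0,\\ 1&\text{if }t_j=0,\end{cases}\qquad(g\in P,\ 1\le j\le n).$$
It is $\Delta$-stable, and evaluation at any $t\neq0$ is a surjective $\Delta$-homomorphism $Q\to P$.

In $\mathbb F_\ell[P]$ the displayed map is $1+t_j^{\ell-1}(g-1)$. When a product of such expressions is expanded, all terms with $\nu$ or more factors from $I$ vanish. Every element of $Q$ is therefore a polynomial in $t$ of degree less than $\ell\nu$, with coefficients in $\mathbb F_\ell[P]$.

For evaluation at $t$, the required conditions thus amount to $r|P|+|P|^2$ equations over $\mathbb F_\ell$, each of degree less than $2\ell\nu$. They hold at $t=0$, hence at some $t\ne0$. ∎

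We next recall some class field theory [7, Chapters V and VI]. Call a prime $\mathfrak q$ of $K$ *split* if it lies over some $q\in\Sigma\setminus S$. Then $K_{\mathfrak q}=\mathbb Q_q$ and $q\equiv1\pmod N$. A homomorphism from the absolute Galois group of $K_{\mathfrak q}$ to a $\Delta$-group is tame, and the tame relation $\sigma\tau\sigma^{-1}=\tau^q$ shows that its image is abelian. By local reciprocity it is the same thing as a homomorphism on
$$C_{\mathfrak q}=K_{\mathfrak q}^*/K_{\mathfrak q}^{*N}\cong(\mathbb Z/N)^2 .$$
We fix an extension of each $\mathfrak q$ to $\overline{\mathbb Q}$, and write $\varphi_{\mathfrak q}$ for the homomorphism on $C_{\mathfrak q}$ induced by $\varphi|_{\Gamma_K}$. *Its image is cyclic if and only if it kills a member of some basis of $C_{\mathfrak q}$.* Indeed, if two elements generate a cyclic $\ell$-group, then one is a power of the other.

Fix a primitive $\ell$th root of unity $\zeta$. For a place $v$ of $K$, the Hilbert symbol $(b,a)_v\in\mathbb F_\ell$ is defined by letting the local Artin symbol of $b$ multiply $\sqrt[\ell]a$ by $\zeta^{(b,a)_v}$. It is a nondegenerate bilinear form on $K_v^*/K_v^{*\ell}$, and is alternating because $-1$ is an $\ell$th power in $K$. At finite $v\nmid\ell$ it vanishes on pairs of units. We have $\sum_v(b,a)_v=0$ for $a,b\in K^*$. Finally, $(\delta b,\delta a)_{\delta v}=\kappa(\delta)(b,a)_v$ for $\delta\in\Delta$, where $\delta\zeta=\zeta^{\kappa(\delta)}$.

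The second lemma lifts a Scholz solution at the cost of $d$ relations, however large the group.

**Lemma 2.5.** *Let $R$ be a $\Delta$-group and $E$ a central $\Delta$-subgroup killed by $\ell$. Any Scholz solution for $R/E$ lifts to a solution for $R/E_0$, for some $\Delta$-submodule $E_0\subseteq E$ generated by $d$ elements.*

*Proof.* Put $E'=\operatorname{Hom}(E,\mu_\ell)$, and let $\operatorname{Sha}^i(E)$ be the kernel of $H^i(\Gamma,E)\to\prod_{v\in\Sigma}H^i(\mathbb Q_v,E)$. Poitou–Tate duality [8, Theorem 8.6.7] gives a perfect pairing between $\operatorname{Sha}^2(E)$ and $\operatorname{Sha}^1(E')$, functorial in $E$.

Let $o\in H^2(\Gamma,E)$ be the obstruction to lifting to $R\rtimes\Delta$. A local lift exists at $v\in S$, since $D_v$ maps into $\Delta$. One also exists at each split prime: lift the images of a basis of $C_{\mathfrak q}$, one of which is trivial and is lifted to $1$. Hence $o\in\operatorname{Sha}^2(E)$.

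A class in $\operatorname{Sha}^1(E')$ restricts to a homomorphism on $\Gamma_K$ that vanishes at all split primes. These have density one in $K$, so the restriction is zero by Chebotarev's theorem. The class therefore comes from a cocycle $z:\Delta\to E'$.

Extend the linear form $z\mapsto\langle o,z\rangle$ from these cocycles to the space of all maps $\Delta\to E'$. Identifying $\mu_\ell$ with $\mathbb F_\ell$, we obtain elements $e_\delta\in E$ with
$$\langle o,z\rangle=\sum_{\delta\in\Delta}z(\delta)(e_\delta).$$
Let $E_0$ be the submodule they generate. Every class in $\operatorname{Sha}^1((E/E_0)')$ likewise comes from a cocycle on $\Delta$, and the values of that cocycle kill each $e_\delta$. By duality, $o$ has trivial image in $\operatorname{Sha}^2(E/E_0)$. This image is the obstruction to the desired lift. ∎

The third lemma supplies the cocycles with which we correct a lift. Let $\varphi$ be a surjective solution for $Q$. A *marking* of $\varphi$ consists of:

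- a finite set $T$ of pairwise nonconjugate split primes, such that $\varphi$ is unramified outside $S$ and the primes below $T$;
- for each $\mathfrak q\in T$, a basis $a_{\mathfrak q},b_{\mathfrak q}$ of $C_{\mathfrak q}$ with $(b_{\mathfrak q},a_{\mathfrak q})_{\mathfrak q}=1$.

Write $\bar g$ for the image of $g\in Q$ in the vector space $Q/\Phi(Q)$, and put
$$W=\Big\{w\in\mathbb F_\ell^T:\ \sum_{\mathfrak q\in T}w(\mathfrak q)\,\overline{\varphi_{\mathfrak q}(a_{\mathfrak q})}=0\Big\}.$$

**Lemma 2.6.** *Let $w_1,\dots,w_n\in W$, with repetitions allowed. There is a set $J\subseteq\{1,\dots,n\}$ with $|J|\ge n/\ell^d$ and the following property. For any elements $e_i$ $(i\in J)$ of a finite $\mathbb F_\ell[\Delta]$-module $E$ with $\sum e_i=0$, there is a cocycle $\xi:\Gamma\to E$ such that:*

(a) *$\xi_{\mathfrak q}(b_{\mathfrak q})=\sum_{i\in J}w_i(\mathfrak q)e_i$ for all $\mathfrak q\in T$;*

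(b) *if $\xi$ is ramified at a prime $p\notin S$ not below $T$, then the decomposition groups at $p$ are killed by $\varphi$ and have cyclic image under $\xi$;*

(c) *$\xi(\Gamma_K)$ contains every $e_i$.*

*Proof.* Let $M$ be the fixed field of $\ker\varphi$, so that $G(M/K)=Q$. We choose successively primes $\mathfrak p_j$ of $K$ and elements $\alpha_j\in K^*$, for $1\le j\le n$. With the notation
$$\lambda_{ij}(\delta)=(\delta\alpha_j,\alpha_i)_{\delta\mathfrak p_j}\qquad(\delta\in\Delta),$$
the requirements are these.

(i) $\mathfrak p_j$ lies over a prime outside $S$ that splits completely in $M$. It is not conjugate to a member of $T$ or to an earlier $\mathfrak p_i$.

(ii) Modulo local $\ell$th powers, $\alpha_j$ equals $a_{\mathfrak q}^{w_j(\mathfrak q)}$ at each $\mathfrak q\in T$, equals $1$ at the other conjugates of $\mathfrak q$ and above $S$, is a uniformizer at $\mathfrak p_j$, and is a unit elsewhere.

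(iii) $\lambda_{ji}=\lambda_{ii}$ for $i<j$.

Suppose the choices made for $i<j$. Let $U$ consist of the places above $S$ and all conjugates of the primes in $T\cup\{\mathfrak p_1,\dots,\mathfrak p_{j-1}\}$. Define an idele $y$ as follows. Outside $U$ its components are $1$. Above $S$ and at the conjugates of $T$ they are as in (ii). At $\delta\mathfrak p_i$ take a unit $u$ with $(\delta\alpha_i,u)_{\delta\mathfrak p_i}=\lambda_{ii}(\delta)$; one exists because $\delta\alpha_i$ has valuation prime to $\ell$ there.

Let $F/K$ be the class field of $K^*\,\mathbb I_K^{\ell}\prod_{v\notin U}\mathcal O_v^*$, where $\mathbb I_K$ is the idele group. Its Galois group is killed by $\ell$, so $\Phi(Q)$ fixes $F\cap M$. The Artin symbol of $y$ is trivial on $F\cap M$, because $w_j\in W$ and $M/K$ is unramified at the $\delta\mathfrak p_i$.

Chebotarev's theorem for $FM/K$ now gives a degree one prime $\mathfrak p_j\notin U$ that splits completely in $M$ and whose Frobenius in $F/K$ is inverse to the symbol of $y$. It satisfies (i), since $M/\mathbb Q$ is Galois. The product of $y$ and a uniformizer at $\mathfrak p_j$ has trivial symbol in $F/K$. It therefore lies in $\alpha_j\,\mathbb I_K^\ell\prod_{v\notin U}\mathcal O_v^*$ for some $\alpha_j\in K^*$, and this $\alpha_j$ satisfies (ii) and (iii).

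We claim that for all $i,j,\delta$,
$$\lambda_{ij}(\delta)=\kappa(\delta)\,\lambda_{ji}(\delta^{-1}).\tag{1}$$
This is trivial if $i=j$ and $\delta=1$, so assume $\delta\mathfrak p_j\ne\mathfrak p_i$. The symbol $(\delta\alpha_j,\alpha_i)_v$ vanishes away from these two primes. Indeed, above $S$ and at the conjugates of $T$, either one entry is an $\ell$th power or both are powers of $a_{\mathfrak q}$, up to $\ell$th powers. At the remaining places both are units, up to $\ell$th powers. Reciprocity gives $\lambda_{ij}(\delta)=(\alpha_i,\delta\alpha_j)_{\mathfrak p_i}$, and applying $\delta^{-1}$ gives (1).

For $i<j$, (1) and (iii) yield
$$\lambda_{ij}(\delta)=\kappa(\delta)\lambda_{ii}(\delta^{-1})=\lambda_{ii}(\delta).$$
Thus $\lambda_{ij}=\lambda_{ji}=\lambda_{ii}$ whenever $i\le j$. There are only $\ell^d$ functions $\Delta\to\mathbb F_\ell$, so $\lambda_{ii}$ is the same function $\lambda$ for all $i$ in a set $J$ of size at least $n/\ell^d$. Then
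$$\lambda_{ij}=\lambda\qquad\text{for all }i,j\in J.\tag{2}$$

Let $\chi_i:\Gamma_K\to\mathbb F_\ell$ be the Kummer character of $\alpha_i$; it is unramified outside $\Sigma$ by (ii). Let $\xi$ represent the corestriction to $\Gamma$ of $\sum_{i\in J}\chi_ie_i$. The restriction of a corestriction is the sum of the conjugates, so for every split prime $\mathfrak q$ and $b\in C_{\mathfrak q}$,
$$\xi_{\mathfrak q}(b)=\sum_{\delta\in\Delta}\sum_{i\in J}(\delta b,\alpha_i)_{\delta\mathfrak q}\ \delta^{-1}e_i.\tag{3}$$

For $\mathfrak q\in T$ only $\delta=1$ contributes, and we get (a).

By (ii), a prime $p$ as in (b) lies below some $\mathfrak p_j$ with $j\in J$. By (i), $\varphi$ kills its decomposition groups. By (2) and (3),
$$\xi_{\mathfrak p_j}(\alpha_j)=\sum_\delta\lambda(\delta)\,\delta^{-1}\sum_{i\in J}e_i=0 .$$
As $\alpha_j$ belongs to a basis of $C_{\mathfrak p_j}$, this proves (b).

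Finally, for a unit $u$ with $(u,\alpha_j)_{\mathfrak p_j}=1$, formula (3) gives $\xi_{\mathfrak p_j}(u)=e_j$. This proves (c). ∎

*Proof of Proposition 2.3.* Put $P_1=P$ and $P_{i+1}=P_i^\ell[P_i,P]$. Let $\mathcal C_c$ be the class of $\Delta$-groups with $P_{c+1}=1$. It is closed under $\Delta$-subgroups and finite products, so Lemma 2.4 does not lead out of it. For $P\in\mathcal C_c$, the subgroup $P_c$ is central and killed by $\ell$, and it lies in $P_2=\Phi(P)$ if $c\ge2$.

We use induction on $c$, the case $c=0$ being trivial. For $c\ge1$ we first prove a weaker statement:

$(*)$ *For each $Q\in\mathcal C_c$ there is a $\Delta$-submodule $E_1\subseteq Q_c$, generated by $d$ elements, such that $Q/E_1$ has a good solution.*

If $c=1$, then $Q$ is an $\mathbb F_\ell[\Delta]$-module. Apply Lemma 2.6 to the solution $\Gamma\to\Delta$ for the trivial group, with $T$ empty and $n$ large. Choose $e_i$ generating $Q$ and with sum zero. By (b) and (c), $\gamma\mapsto(\xi(\gamma),\gamma|_K)$ is a good solution for $Q$.

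Now let $c\ge2$, and put $E=Q_c$. Let $R$ be the group supplied by Lemma 2.4 for $Q$ and $r=d$. By induction $R/R_c$ has a Scholz solution. By Lemma 2.5 it lifts to a solution $\psi$ for $R/E_0$, where $E_0\subseteq R_c$ has $d$ generators as a module. The lift is surjective because $R_c\subseteq\Phi(R)$.

Let $T$ contain one prime of $K$ above each prime outside $S$ at which $\psi$ ramifies. These are split, by the definition of $\Gamma$. Each $\psi_{\mathfrak q}$ has cyclic image modulo $R_c$, so $C_{\mathfrak q}$ has a basis $a_{\mathfrak q},b_{\mathfrak q}$ with $\psi_{\mathfrak q}(b_{\mathfrak q})\in R_c/E_0$. Replacing $a_{\mathfrak q}$ by a power, we arrange that $(b_{\mathfrak q},a_{\mathfrak q})_{\mathfrak q}=1$.

Apply Lemma 2.4 to the generators of $E_0$ and to representatives in $R$ of the pairs $(\psi_{\mathfrak q}(a_{\mathfrak q}),\psi_{\mathfrak q}(b_{\mathfrak q}))$. The resulting $\theta$ carries $\psi$ to a marked surjective solution $\varphi$ for $Q$, with $\varphi_{\mathfrak q}(b_{\mathfrak q})\in E$ and
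$$\sum_{\mathfrak q\in T}\overline{\varphi_{\mathfrak q}(a_{\mathfrak q})}\otimes\varphi_{\mathfrak q}(b_{\mathfrak q})=0\quad\text{in }Q/\Phi(Q)\otimes E.\tag{4}$$
To obtain (4) from the identity in Lemma 2.4, apply the linear map $g\mapsto\bar g$ to the first factor. To the second, apply the linear map $\mathbb F_\ell[Q]\to E$ that is the identity on $E$ and zero on $Q\setminus E$.

Equation (4) says that the vector $\beta=(\varphi_{\mathfrak q}(b_{\mathfrak q}))_{\mathfrak q}\in\mathbb F_\ell^T\otimes E$ lies in $W\otimes E$. Apply Lemma 2.6 with $w_1,\dots,w_n$ listing each element of $W$ once. The differences $w_i-w_j$ with $i,j\in J$ span a subspace with at least $|W|/\ell^d$ elements, hence of codimension at most $d$. We can therefore write
$$\beta=\sum_{i\in J}w_i\otimes e_i+\sum_{k=1}^d w'_k\otimes e'_k,\qquad\sum_{i\in J}e_i=0,$$
with $w'_k\in W$ and $e_i,e'_k\in E$.

Let $E_1$ be the submodule generated by the $e'_k$, and let $\xi$ be the cocycle attached to the $e_i$. Since $E$ is central in $Q$, the map $\gamma\mapsto\xi(\gamma)^{-1}\varphi(\gamma)$ is a solution. It is surjective because $E\subseteq\Phi(Q)$. Modulo $E_1$ it kills every $b_{\mathfrak q}$, by (a), so its decomposition groups at the primes below $T$ are cyclic. At any other prime outside $S$, either it is unramified or (b) applies. Its reduction modulo $E_1$ is thus good, and $(*)$ is proved.

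One more shrinking removes $E_1$ and deals with $S$. For $v\in S$ let $s_v=\dim K_v^*/K_v^{*\ell}$, where $K_v$ is a completion of $K$ above $v$. For any solution $\varphi$, the group $\varphi(D_v\cap\Gamma_K)$ is the Galois group of an $\ell$-extension of $K_v$. By Kummer theory and Burnside's basis theorem it is generated by $s_v$ elements. Hence $\varphi(D_v)$ is generated by $s_v+d$ elements.

Given $P\in\mathcal C_c$, take $Q$ from Lemma 2.4 with $r=d+\sum_{v\in S}(s_v+d)$. Let $\varphi$ be a good solution for $Q/E_1$, as in $(*)$. Choose $\theta:Q\to P$ to kill the $d$ generators of $E_1$, together with representatives in $Q$ of the first components of the generators of all the $\varphi(D_v)$. Then $\theta$ carries $\varphi$ to a good solution for $P$ that maps each $D_v$ into $\Delta$. This proves Proposition 2.3, and with it Theorem 2.2. ∎

**Remark.** The argument applies unchanged over any number field $k$, with the places of $k$ in the role of the places of $\mathbb Q$.

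Statement $(\dagger)$ also gives Sonn's result on Frobenius groups. As in [12], we use the fact that nonsolvable Frobenius complements are Galois groups over $\mathbb Q$ [11].

**Theorem 2.7.** *Every Frobenius group $G$ is the Galois group over $\mathbb Q$ of a product of two irreducible nonlinear polynomials which has a root in $\mathbb Q_p$ for all $p$.*

*Proof.* Write $G=Q\rtimes H$, with kernel $Q$ and complement $H$. Then $Q$ is nilpotent, the conjugates of $H$ intersect trivially, and together with $Q$ they cover $G$ [5, V.8]. Realize $H$ over $\mathbb Q$, by the proof of Theorem 2.2 or by [11]. Adjoin the Sylow subgroups of $Q$ one at a time, using $(\dagger)$. In the resulting realization of $G$, every decomposition group is cyclic or conjugate to a subgroup of $H$. Proposition 2.1 applies with $A_1=Q$ and $A_2=H$. ∎
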